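\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathsf D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\title{The Emptiness Formation Probability in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the leading asymptotics of the emptiness formation probability in the ground state of the spin-$1/2$ XXZ model, for every dimension $d$ and every anisotropy $\Delta<1$. A box of side $L$ is fully polarized with probability $\exp(-(c+o(1))L^{d+1})$, where $c\in(0,\infty)$ is twice the least action of a flow that empties the unit cube in imaginary time. For $d\ge2$ even the order of the exponent was known only when $-1\le\Delta\le0$. We also prove an upper bound of this order for the density fluctuations of every finite range lattice Hamiltonian with a conserved charge, including frustrated magnets and interacting fermions. The main tools are an imaginary gauge transformation, a graphical representation and sorting networks.
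\end{abstract}

\section{Introduction and Main Results.}

The emptiness formation probability is the chance that a measurement in the ground state of a quantum magnet finds every spin in a box of side $L$ pointing up. For the XXZ model in $d$ dimensions, Crawford, Ng and Starr \cite{CNS} bounded it above and below by $\exp(-cL^{d+1})$, with two different constants. For $d\ge2$ they obtained both bounds when $-1\le\Delta\le0$. They left open the upper bound for $0<\Delta<1$, where reflection positivity is unavailable, and the lower bound for $\Delta<-1$.

We prove that there is a single sharp constant, for all $d$ and all $\Delta<1$, and we characterize it. Regard the down spins as particles. A box becomes empty when its particles flow out during an imaginary time of order $L$ and then flow back. The constant is the cost of the cheapest such flow.

We also show that the extra power of $L$ in the upper bound comes from conservation of charge alone. It requires neither reflection positivity nor a path integral with positive weights.

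\subsection{Set-up}

Fix $d\ge1$ and $\Delta<1$. For a finite graph $\Lambda$, with spin-$\frac12$ matrices $S^1_x,S^2_x,S^3_x$ at each site, let
\[
H_\Lambda=-\sum_{\{x,y\}\text{ edge of }\Lambda}\big(S^1_xS^1_y+S^2_xS^2_y+\Delta S^3_xS^3_y\big).
\]
Write $E(\Lambda)$ for its lowest eigenvalue, and $e_0$ for the limit of $E(\Lambda)/|\Lambda|$ along large cubes. The occupation numbers are $n_x=\frac12-S^3_x$, and their sum $\cN$ is conserved. We label their joint eigenvectors by configurations $\eta\in\{0,1\}^\Lambda$. In this basis the matrix
\[
W_{\Lambda,t}=\exp\big(-t(H_\Lambda-e_0|\Lambda|)\big)
\]
has nonnegative entries.

A box is a product of half-open intervals. For a box $B\subset\R^d$ and real $L>0$, we write $LB$ for the set of lattice points in its dilate. Put $\Omega=(-\frac12,\frac12]^d$ and $\B_L=L\Omega$.

Let $\langle\cdot\rangle_{N,\beta}$ be the Gibbs state on the torus $\T_N$ of even side $N$, and $\langle\cdot\rangle_{N,\infty}$ its limit as $\beta\to\infty$. Throughout, $\omega$ is any limit point of $\langle\cdot\rangle_{N,\infty}$ as $N\to\infty$. It is a \emph{minimizer}, by which we mean a translation invariant state of least energy per site. Constants $C$ may change from line to line.

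For real functions $\phi,\phi'$ on $\Lambda$, write $\phi\cdot\eta=\sum_x\phi(x)\eta_x$ and
\[
Z_{\Lambda,\tau}(\phi,\phi')=\sum_{\eta,\eta'}e^{\phi'\cdot\eta'-\phi\cdot\eta}\,W_{\Lambda,\tau}(\eta',\eta).
\]
For $\ba=(a_0,a)\in\R\times\R^d$, let $Z_{\Lambda,\tau}(\ba)$ be this sum with $\phi(x)=a\cdot x$ and $\phi'=\phi+a_0\tau$. It is submultiplicative in $\tau$, so we may define the \emph{pressure} and its Legendre transform,
\[
p(\ba)=\lim_{\tau\to\infty}\limsup_{\ell\to\infty}\frac{\log Z_{\B_\ell,\tau}(\ba)}{\tau\ell^d},
\qquad
\sigma(J)=\sup_{\ba}\big(\ba\cdot J-p(\ba)\big).
\]
Here $a_0$ is a chemical potential and $a$ is an imaginary vector potential. The dual variable $J=(\rho,j)$ consists of a density and a current.

\subsection{Emptiness Formation Probability}

Let $Q_L=\prod_{x\in\B_L}(1-n_x)$ be the projection onto states with all spins up in $\B_L$.

We call a function $J=(\rho,j)$ on $(-\infty,0]\times\R^d$ an \emph{emptying flow} if $J-(\frac12,0)$ is integrable with compact support and
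\begin{equation}\label{flow}
\iint\big[(\rho-\tfrac12)\,\partial_t\varphi+j\cdot\nabla_x\varphi\big]=-\tfrac12\int\varphi(0,x)\,dx
\end{equation}
for every $\varphi\in C^1$ with $\varphi(0,\cdot)=0$ outside $\Omega$. This is the weak form of $\partial_t\rho+\dv j=0$ together with $\rho(0,\cdot)=0$ on $\Omega$. The \emph{action} of $J$ is $\cS(J)=\iint\sigma(J)$.

\begin{theorem}\label{main}
For every $d\ge1$ and every $\Delta<1$,
\[
\lim_{L\to\infty}\frac{\log\omega(Q_L)}{L^{d+1}}=-c_d(\Delta),
\qquad
c_d(\Delta):=2\inf\{\cS(J):J\text{ an emptying flow}\},
\]
and $0<c_d(\Delta)<\infty$.
\end{theorem}

The lower bound on $\omega(Q_L)$ is proved in \S\ref{lower}. The upper bound is proved in \S\ref{upper}, which also gives a dual formula for the constant.

The second theorem is not specific to the XXZ model. Consider spins or fermions on $\T_N$ with finitely many states per site. Let $n_x\ge0$ be the translates of an on-site observable, and let $H=\sum_xA_x$, where the $A_x$ are the translates of a finite range self-adjoint operator commuting with $\cN=\sum_xn_x$. For fermions these operators are assumed even.

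Let $e(\delta)$ be the ground state energy per site of $H+\delta\cN$ in the thermodynamic limit. It is concave, and $\rho_-=e'(0+)$ is the smallest density of a minimizer.

\begin{theorem}\label{general}
For every such $H$ and every $\rho<\rho_-$, there are $c,C,\beta_0\in(0,\infty)$ such that, for all integers $L\le N$ and all $\beta\in[\beta_0,\infty]$,
\[
\Big\langle\mathbf 1\Big\{\sum_{x\in\B_L}n_x\le\rho L^d\Big\}\Big\rangle_{N,\beta}\le C\exp\big(-cL^d\min(L,\beta)\big).
\]
\end{theorem}

Replacing $n_x$ by $\|n_x\|-n_x$ gives the same bound for an excess of charge. For the XXZ model we obtain the finite volume bounds of \cite{CNS} over the whole range of anisotropies.

\begin{corollary}\label{two}
For the XXZ model with $d\ge1$ and $\Delta<1$, there are $c,C,\beta_0\in(0,\infty)$ such that, for $N\ge2L$ and $\beta\in[\beta_0,\infty]$,
\[
\exp\big(-CL^d\min(L,\beta)\big)\le\langle Q_L\rangle_{N,\beta}\le C\exp\big(-cL^d\min(L,\beta)\big).
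\]
\end{corollary}

Both statements are proved in \S\ref{gen}.

\subsection{Background and Motivation}

For $d=1$ and $-1\le\Delta<1$, a closed formula for the constant was predicted in \cite{KMST,KLNS}. We do not evaluate $c_d(\Delta)$. Our concern is with higher dimensions, where there is no exact solution.

The description of emptiness formation by an optimal flow in imaginary time is due to Abanov and Korepin \cite{AK} and Abanov \cite{A}. In that literature, including the recent \cite{AKh}, it is assumed that the least action gives the true exponent. Theorem \ref{main} proves this for the XXZ model. On a lattice there is no Galilean invariance to supply the Lagrangian, so it has to be constructed.

The closest rigorous models for Theorem \ref{main} are the variational principles for dimers of Cohn, Kenyon and Propp \cite{CKP} and, in three dimensions, of Chandgotia, Sheffield and Wolfram \cite{CSW}. As in those papers, local pieces are patched along a macroscopic flow. Our patching is different: the pieces are thin closed slabs, and the mismatches are removed by sorting. We must also work in an infinite system without knowing whether it has a gap.

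A further aim of \cite{CNS} was an explanation of the decay that survives changes to the model. Theorem \ref{general} gives one. At a fixed positive temperature, density fluctuations have the usual volume order \cite{GLM,LR}, and the theorem shows how a factor $L$ is gained as $\beta\to\infty$. The imaginary gauge transformation in its proof goes back to McBryan and Spencer \cite{MS} and Koma and Tasaki \cite{KT}, who used it to bound two-point functions.

\section{The Lower Bound in Theorem \ref{main}}\label{lower}

We must show that the particles can follow any smooth flow at the cost given by its action. Tilting by $\ba$ produces, in a closed slab, a trajectory whose density and current are close to $\nabla p(\ba)$. We paste such slabs together and correct the errors by sorting. Finely layered flows then supply the values of $J$ that are not gradients of $p$.

\subsection{The graphical representation}

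We use a tilted form of T\'oth's representation \cite{T}. Suppose that $\phi$ varies by at most $M$ along each edge and that $|\phi'-\phi|\le M\tau$. Constants may depend on $M$.

On each oriented edge $(x,y)$ place a Poisson process of arrows of rate $\frac12e^{\phi(y)-\phi(x)}$. At an arrow, a particle at $x$ moves to $y$ if $y$ is vacant. Starting from $\eta_0=\eta$, the Feynman--Kac formula gives
\[
e^{\phi'\cdot\eta'-\phi\cdot\eta}W_{\Lambda,\tau}(\eta',\eta)=\E\big[e^G\mathbf 1\{\eta_\tau=\eta'\}\big],
\qquad
G=\int_0^\tau V(\eta_s)\,ds+(\phi'-\phi)\cdot\eta_\tau ,
\]
where $V$ is $e_0|\Lambda|$ plus a sum of bounded nearest neighbor terms.

An arrow sorts two occupation numbers, so it never increases the Hamming distance between two configurations. This gives the following stability property.
\begin{itemize}
\item[(S)] Deleting one arrow, or resetting one site at one time, changes every later configuration at no more than two sites, and changes $G$ by at most $C\tau$.
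\end{itemize}

Take $\phi=\phi'=0$ and forbid arrows on some edges. If removing $m$ edges splits $\Lambda$ into parts $\Lambda_k$, then entrywise
\begin{equation}\label{cut}
W_{\Lambda,t}\ge e^{-Ctm}\bigotimes_kW_{\Lambda_k,t},
\qquad
W_{\Lambda,t}(\eta,\eta)\ge e^{-Ct|\Lambda|}.
\end{equation}
We refer to the second bound as the cost of \emph{idling}.

\subsection{The pressure}

\begin{lemma}\label{walls}
Let $\Lambda$ be a lattice box, $\tau\ge1$, and $\ell$ a positive integer. Some translate of the grid of mesh $\ell$ cuts $\Lambda$ into boxes $\Gamma$ such that
\[
\log Z_{\Lambda,\tau}(\phi,\phi')\le\sum_\Gamma\log Z_{\Gamma,\tau}(\phi,\phi')+C\tau^2|\Lambda|/\ell .
\]
\end{lemma}

\begin{proof}
Choose $\eta_0$ uniformly, and let $\widetilde\E$ be the expectation reweighted by $e^G$. Since $|G|\le C\tau|\Lambda|$, the total number $A$ of arrows satisfies $\widetilde\E A\le\log\widetilde\E e^A\le C\tau|\Lambda|$.

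A uniformly translated grid cuts a given edge with probability $1/\ell$. So for some translate, the number of cut edges plus the mean number of arrows on them is at most $C\tau|\Lambda|/\ell$. Deleting these arrows and the corresponding terms of $V$ gives the representation of $\prod_\Gamma Z_{\Gamma,\tau}$. The claim follows from (S) and Jensen's inequality.
\end{proof}

\begin{lemma}\label{pressure}
The function $p$ is finite and convex, with $0\le\partial_{a_0}p\le1$. Moreover:
\begin{itemize}
\item[(a)] $e_0-p(\mu,0)$ is the ground state energy per site of $H-\mu\cN$.
\item[(b)] The function $h(\ba)=p(\ba)-a_0/2$ is even in each coordinate. It satisfies $h(\ba)\ge\frac12\max_i|a_i|-C$, and $h(\ba)=o(|\ba|)$ as $\ba\to0$.
\item[(c)] For a lattice cube $\Gamma$ of side $\ell$ and $\tau\ge1$, we have $\log Z_{\Gamma,\tau}(\ba)\ge\tau\ell^dp(\ba)-C\tau^2\ell^{d-1}$.
\end{itemize}
\end{lemma}

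\begin{proof}
The first assertions hold for $\log Z_{\Lambda,\tau}/(\tau|\Lambda|)$ and pass to the limit. The sum of the entries of a nonnegative matrix indexed by configurations lies between its norm and $2^{|\Lambda|}$ times its norm. This gives (a).

Lattice reflections and the spin flip give the evenness in (b). For the linear lower bound with $i=0$, let the full configuration idle. For $i\ge1$, fill every second site in direction $i$ and advance the particles one step per unit time, except near the ends of the box.

The real part of the Hamiltonian conjugated by $\exp(\sum_x(a\cdot x)n_x)$ has its hopping terms multiplied by $\cosh a_i$. Hence $h(0,a)\le C|a|^2$ for $|a|\le1$. The Appendix shows that $h(s,0)=o(s)$. Convexity completes (b).

For (c), apply Lemma \ref{walls} to $\B_m$ and let $m\to\infty$. By subadditivity, the limit in $\tau$ defining $p$ is an infimum.
\end{proof}

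It follows that $h$ is nonnegative and nondecreasing in each $|a_i|$. Also $\sigma\ge0=\sigma(\frac12,0)$, and $\sigma=\infty$ unless $0\le\rho\le1$. By (a) and (b), every minimizer has density $\frac12$.

For a function $\phi(t,x)$, write $\nabla\phi$ for its space-time gradient, and put $\phi^L_s(x)=L\phi(s/L,x/L)$.

\begin{lemma}\label{slow}
Let $B$ be a box and $\phi\in C^1([0,T]\times\overline B)$. Cut $[0,TL]$ into intervals $[s_k,s_{k+1}]$ of length $\tau$, the last possibly shorter, and put $Z_k=Z_{LB,s_{k+1}-s_k}(\phi^L_{s_k},\phi^L_{s_{k+1}})$. Then
\[
\limsup_{\tau\to\infty}\limsup_{L\to\infty}L^{-d-1}\sum_k\log Z_k\le\iint p(\nabla\phi).
\]
Consequently, for every Lipschitz $\phi$,
\begin{equation}\label{slow2}
\limsup_{L\to\infty}L^{-d-1}\log Z_{LB,TL}(\phi^L_0,\phi^L_{TL})\le\iint p(\nabla\phi).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{walls} to each $Z_k$ of full length. The incomplete cells and the last interval are negligible. For fixed $\ell$ and $\tau$, the function $\phi^L$ is uniformly within $o(1)$ of an affine function on each space-time cell, and additive constants cancel because $\cN$ is conserved. So the inner limit is at most
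\[
\iint(\tau\ell^d)^{-1}\log Z_{\B_\ell,\tau}(\nabla\phi)+CT|B|\tau/\ell .
\]
Let $\ell\to\infty$ and then $\tau\to\infty$, using Fatou's lemma.

Since $Z_{LB,TL}\le\prod_kZ_k$, we get \eqref{slow2} for $C^1$ functions. A Lipschitz function is a uniform limit of $C^1$ functions whose gradients converge boundedly almost everywhere, and both sides of \eqref{slow2} pass to this limit.
\end{proof}

\subsection{The cost of changing a profile}

Put $D_{\Lambda,t}(\eta,\eta')=-\log W_{\Lambda,t}(\eta',\eta)$. Every permutation of a lattice box with sides at most $r$ is a product of $Cr$ rounds of disjoint nearest neighbor transpositions \cite{ACG}. Perform each round in time $t/(Cr)$, requiring exactly the necessary arrows. For any two configurations with equally many particles, this gives the \emph{sorting bound}
\begin{equation}\label{sort}
D_{\Lambda,t}(\eta,\eta')\le C|\Lambda|\big(t+r\log(2+r/t)\big).
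\end{equation}

A \emph{profile} on a box $B$ is a function $\rho:B\to[0,1]$. For configurations $\eta_L$ on $LB$, write $\eta_L\to\rho$ if $L^{-d}\sum_x\eta_L(x)\delta_{x/L}$ converges weakly to $\rho\,dx$. Define
\[
\D_{B,t}(\rho,\rho')=\inf\,\limsup_{L\to\infty}L^{-d-1}D_{LB,t_L}(\eta_L,\eta_L'),
\]
where the infimum is over all families with $\eta_L\to\rho$, $\eta'_L\to\rho'$ and $t_L/L\to t$.

This cost is nonnegative. By a diagonal argument it is lower semicontinuous in $(t,\rho,\rho')$. Dilating space and time by $\lambda$ multiplies it by $\lambda^{d+1}$. It is translation invariant, since rounding errors can be padded with idle sites.

\begin{lemma}\label{rules}
The cost $\D$ has the following properties.
\begin{itemize}
\item[(a)] It is subadditive under partitions of $B$ into boxes. The idling and sorting bounds hold for it.
\item[(b)] The family $\eta_L\to\rho$ may be prescribed arbitrarily without changing the infimum. Hence $\D_{B,t+t'}(\rho,\rho'')\le\D_{B,t}(\rho,\rho')+\D_{B,t'}(\rho',\rho'')$.
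\item[(c)] For $\theta,\alpha\in[0,1]$, applying the map $\rho\mapsto(1-\theta)\rho+\theta\alpha$ to both profiles increases it by at most $C\theta t|B|$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{cut} and \eqref{sort}. Idling equalizes the times $t_L$ of the different boxes.

For (b), let $(\eta_L,\eta_L')$ be nearly optimal and let $\tilde\eta_L\to\rho$. Change $\eta_L$ at $o(L^d)$ sites so that it has as many particles as $\tilde\eta_L$ in each cell of a grid of mesh $\eps L$. By (S), some final configuration within Hamming distance $o(L^d)$ of $\eta_L'$ is then reached at an extra cost $o(L^{d+1})$. Choosing one among at most $2^{|LB|}$ final configurations costs only $O(L^d)$. Precede this trajectory by sorting each cell in time $\eps L$, at cost $C\eps L^{d+1}$, and let $\eps\to0$ slowly.

For (c), note that when $\phi=0$ the same Markov process is obtained from transpositions at rate $\frac12$ on each edge. Independently with probability $\theta$, replace each initial occupation number by a Bernoulli variable of mean $\alpha$. Given the transpositions, the final configuration undergoes an operation with the same law. So with probability at least $\frac12$, both configurations are close to the new profiles and at most $2\theta|LB|$ world lines have changed. Each changed line alters $G$ by at most $Ct_L$. Finally choose the heaviest of the at most $4^{|LB|}$ resulting pairs.
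\end{proof}

The next lemma will correct the errors made in patching.

\begin{lemma}\label{route}
Let $B$ be tiled by cubes of side $r$, on each of which $\rho$ and $\rho'$ have averages in $[\theta,1-\theta]$. Assign a signed flux $\Phi_F$ to each interior face $F$, so that the net outflow from each cube equals the integral of $\rho-\rho'$ over it. Then
\[
\D_{B,r}(\rho,\rho')\le C_\theta\,r\Big(|B|+\sum_F|\Phi_F|\Big)\log\Big(2+r^{-d}\max_F|\Phi_F|\Big).
\]
\end{lemma}

\begin{proof}
Put $q=\theta r^d/(4d)$, and let $n$ be the least positive integer with $nq\ge\max_F|\Phi_F|$. We transfer the mass in $n+1$ rounds. After round $k\le n$, the amount that has crossed $F$ is $k\Phi_F/n$, rounded toward zero to a multiple of $q$. The last round transfers the remainders. At every moment the mass in a cube is within $4dq=\theta r^d$ of a convex combination of its initial and final masses, so it stays in $[0,r^d]$.

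Each round consists of $2d$ stages of transfers between disjoint pairs of adjacent cubes. A transfer is done by sorting the pair, while the unused cubes idle. A final stage sorts each cube to $\rho'$. Give all stages equal time. Then a transfer costs at most $Cr^{d+1}\log(2+n)$, the face $F$ is used at most $|\Phi_F|/q+1$ times, and idling costs $Cr|B|$ in total.
\end{proof}

\subsection{Patching}

For a large integer $K$, put $\Gamma_K=(0,K]^d$ and $r_K=1/\lceil K^{1/6}\rceil$. Choose a smooth cutoff $0\le\chi_K\le1$ that vanishes near $\partial\Gamma_K$, equals $1$ at distance at least $\sqrt K$ from it, and has $|\nabla\chi_K|\le CK^{-1/2}$. For $J=(\rho,j)$ in $U=(0,1)\times\R^d$, define
\begin{equation}\label{cell}
f(J)=\limsup_{K\to\infty}K^{-d}\,\D_{\Gamma_K,\,1+2r_K}\big(\rho,\ \rho-j\cdot\nabla\chi_K\big).
\end{equation}
Lemma \ref{route}, with $r=1$ and the fluxes of $\chi_Kj$, shows that $f$ is bounded on compact subsets of $U$.

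\begin{lemma}\label{patch}
Let $B$ be a cube and let $J=(\rho,j):[0,T]\times\overline B\to U$ be smooth, with $\partial_t\rho+\dv j=0$ and $j=0$ near $\partial B$. Then $\D_{B,T}(\rho(0,\cdot),\rho(T,\cdot))$ is at most the lower Darboux integral of $f(J)$.
\end{lemma}

\begin{proof}
Let $\eps$ be the reciprocal of a large integer. Partition $[0,T]\times B$ into finitely many boxes on which $J$ oscillates by at most $\eps$, and pick any value $J_i=(\rho_i,j_i)$ of $J$ in the $i$th box. Take $K\ge\eps^{-6}$ so large that the expression under the limit in \eqref{cell} is at most $f(J_i)+\eps$ for every $i$. Constants below do not depend on $\eps$ or $K$.

Tile $B$ by cubes of side $K\delta$, with $\delta$ small. Let $\bar\rho_k$ be the average of $\rho(k\delta,\cdot)$ on each cube. We pass from $\bar\rho_k$ to $\bar\rho_{k+1}$ in two moves.

First, assign to each cube the value $J_i$ of the box containing its center at time $k\delta$. Apply Lemma \ref{rules}(c) to \eqref{cell}, with $\theta=C\eps$ and with $\alpha$ chosen so that $\rho_i$ becomes $\bar\rho_k$. After scaling, the cube passes in time $(1+2r_K)\delta$ to the profile
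\[
\bar\rho_k-\delta\dv(\chi j'),\qquad j'=(1-\theta)j_i,
\]
where $\chi$ is the rescaled cutoff. The cost is at most $(f(J_i)+C\eps)\,\delta(K\delta)^d$.

Second, write $\bar\rho_{k+1}=\bar\rho_k-\dv m$ as follows. In each cube, the $l$th component of $m$ is affine in $x_l$, and on the two faces normal to direction $l$ it equals the face averages of the $l$th component of $\int_{k\delta}^{(k+1)\delta}j\,dt$. It remains to transport the field $m-\delta\chi j'$. This field is bounded by $C\delta$ everywhere, and by $C\eps\delta$ where $\chi=1$. The rest of $B$ has relative volume at most $CK^{-1/2}\le C\eps$. Apply Lemma \ref{route} with $r=\eps\delta$ to the fluxes of this field. Then $\sum_F|\Phi_F|\le C$ and $r^{-d}\max_F|\Phi_F|\le C/\eps$, so this move costs at most $C\delta\eps\log(1/\eps)$.

Sum over $k$, let $\delta\to0$ and then $\eps\to0$, and use lower semicontinuity. Since the values $J_i$ were arbitrary, we obtain the lower integral.
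\end{proof}

\begin{lemma}\label{convex}
The function $f$ is convex and continuous on $U$.
\end{lemma}

\begin{proof}
We use the standard layering construction for divergence free fields; see \cite{FM}. Suppose that $J=(\rho,j)$ and $J\pm v$ lie in $U$. Choose a unit vector $\xi\in\R^{d+1}$ orthogonal to $v$. Let $\Theta$ be smooth and periodic with $|\Theta'|\le1$, and with $\Theta'$ equal to each of $\pm1$ on a fraction at least $\frac12-\eps$ of the period. Let $0\le\zeta\le1$ be a smooth cutoff supported in the interior of $[0,1]\times\{\chi_K=1\}$ and equal to $1$ on all but a fraction $\eps$ of this set.

Put $w(z)=\lambda\zeta(z)\Theta(\xi\cdot z/\lambda)$ for $z=(t,x)$. The field
\[
Y=(\xi\cdot\nabla w)\,v-(v\cdot\nabla w)\,\xi
\]
is divergence free. It equals $\zeta\Theta'v+O(\lambda)$, and it equals $\Theta'v$ exactly where $\zeta=1$.

Apply Lemma \ref{patch} to $(\rho-tj\cdot\nabla\chi_K,\ \chi_Kj)+Y$ on $[0,1]\times\Gamma_K$, and then idle for time $2r_K$. Letting $\lambda\to0$, $K\to\infty$ and $\eps\to0$ gives $2f(J)\le f(J+v)+f(J-v)$. A locally bounded midpoint convex function is convex and continuous.
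\end{proof}

\subsection{Identification of the cost}

\begin{lemma}\label{good}
Suppose that $p$ is twice differentiable at $\ba$, and put $J_*=(\rho_*,j_*)=\nabla p(\ba)$. Then for $0<\theta<1$,
\[
f\big((1-\theta)J_*+\theta(\tfrac12,0)\big)\le\sigma(J_*)+C\theta .
\]
\end{lemma}

\begin{proof}
We bound the cost in \eqref{cell} for fixed large $K$, with $r=r_K$. It suffices to do this along a subsequence of an arbitrary sequence of values of $L$, and Lemmas \ref{rules} and \ref{route} hold along any sequence. We may therefore assume that the configurations below converge to profiles.

Let $\phi(t,x)=a_0t+a\cdot x$. For configurations on $L\Gamma_K$, put
\[
G_L(\eta,\eta')=L^{-d-1}\big[\phi^L_L\cdot\eta'-\phi^L_0\cdot\eta-D_{L\Gamma_K,L}(\eta,\eta')\big].
\]
Suppose that $(\eta_L,\eta_L')\to(\rho,\rho')$ and $\liminf G_L\ge K^d(p(\ba)-\gamma)$ with $\gamma\le1$. We claim that every Lipschitz $\varphi$ on $[0,1]\times\Gamma_K$ with $|\nabla\varphi|\le1$ satisfies
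\begin{equation}\label{flat}
\Big|\int\varphi(1,\cdot)\rho'-\int\varphi(0,\cdot)\rho-\iint J_*\cdot\nabla\varphi\Big|\le C\sqrt\gamma\,K^d .
\end{equation}
Indeed, $p(\ba+\bb)\le p(\ba)+J_*\cdot\bb+C|\bb|^2$ for $|\bb|\le1$. So \eqref{flat} follows from \eqref{slow2} applied to $\phi\pm\sqrt\gamma\,\varphi$.

\emph{Step 1: the initial profile.} By Lemma \ref{pressure}(c), the pair maximizing $G_L$ has $\gamma=C/K$. Tile $\Gamma_K$ by cubes of side $r$. Apply \eqref{flat} to a multiple of $(1-t)u(x)$, where $|u|\le1$ and $|\nabla u|\le Cr^{-2}$, where $u$ vanishes on the faces of the cubes, and where $u=\pm1$ on all but a fraction $Cr$ of each cube. With the right choice of signs this gives
\[
\sum_{\text{cubes }\Gamma}\Big|\int_\Gamma(\rho-\rho_*)\Big|\le C(r+r^{-2}K^{-1/2})K^d\le CK^{d-1/6}.
\]
So we can change $\eta_L$ at $CK^{d-1/6}L^d$ sites to make the limiting average on every cube equal to $\rho_*$. Choose $\eta'_L$ again to maximize $G_L$. By (S) for the tilted process, the new pair has $\gamma=CK^{-1/6}$. From now on $(\rho,\rho')$ denotes its limit.

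\emph{Step 2: the cost and the final profile.} Apply \eqref{flat} to a multiple of $\phi$. Since $\sigma(J_*)=\ba\cdot J_*-p(\ba)$, passing from $\rho$ to $\rho'$ in unit time costs at most $K^d(\sigma(J_*)+CK^{-1/12})$.

Next apply \eqref{flat} to functions of $x$ alone. For $|\nabla\varphi|\le1$ we obtain
\[
\Big|\int\varphi\,\big(\rho'-\rho_*+j_*\cdot\nabla\chi_K\big)\Big|\le CK^{d-1/12}.
\]
By the duality for minimum cost flows on the graph of cubes, there are fluxes taking the cube masses of $\rho'$ to those of $\rho_*-j_*\cdot\nabla\chi_K$, with
\[
r\sum_F|\Phi_F|\le CK^{d-1/12},\qquad\max_F|\Phi_F|\le CK^d .
\]

\emph{Step 3: assembly.} Apply the map $\rho\mapsto(1-\theta)\rho+\theta/2$ to all these profiles. For large $K$ they then take values in $[\theta/4,1-\theta/4]$. Starting from the constant profile, sort each cube in time $r$ to reach the image of $\rho$. Pass in unit time to the image of $\rho'$, using Lemma \ref{rules}(c). Finish in time $r$ by Lemma \ref{route}. The total cost is at most
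\[
K^d\big(\sigma(J_*)+C\theta+C_\theta K^{-1/12}\log K\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{follow}
For $J$ as in Lemma \ref{patch}, we have $\D_{B,T}(\rho(0,\cdot),\rho(T,\cdot))\le\iint\sigma(J)$.
\end{proposition}

\begin{proof}
Put $f^*(\ba)=\sup_{J\in U}(\ba\cdot J-f(J))$. By Alexandrov's theorem, any $\ba$ is a limit of points $\ba_n$ at which $p$ is twice differentiable. The gradients $J_n=\nabla p(\ba_n)$ are bounded. Lemma \ref{good} with $\theta\to0$ gives
\[
f^*(\ba)\ge\ba\cdot J_n-\sigma(J_n)=p(\ba_n)+(\ba-\ba_n)\cdot J_n\longrightarrow p(\ba).
\]
By Lemma \ref{convex}, $f=f^{**}\le\sigma$ on $U$. Now use Lemma \ref{patch}.
\end{proof}

\subsection{Completion of the proof of the lower bound}

Let $J$ be an emptying flow of finite action, and fix $\eps>0$. Choose $T$ and a cube $B\supset\Omega$ so that $J=(\frac12,0)$ on a unit neighborhood of the bottom and sides of $[-T,0]\times B$, and outside this set.

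Mollify $J$ with a kernel that uses only earlier times, and then mix in a small multiple of $(\frac12,0)$. The result is a smooth flow with values in $U$, and by convexity its action is at most $\cS(J)$. Apply \eqref{flow} to test functions independent of $t$. This shows that the final mass of the new flow in $\Omega'=(1-\eps/2)\Omega$ can be made smaller than any given $\delta>0$, without changing $B$.

Put $\Lambda=LB$. Proposition \ref{follow} and Lemma \ref{rules}(b) now apply to any family $\eta_L\to\frac12$. At cost $(\cS(J)+o(1))L^{d+1}$, it can be taken to a configuration with at most $2\delta L^d$ particles in $L\Omega'$.

We remove these particles. Tile $\Omega'$ by cubes of side $r\le\eps/4$, and order the cubes along a path that ends at a corner. Take $2\delta<r^d/2$. Sort consecutive pairs of cubes in turn, each time moving all the particles into the second one. If the whole sweep takes time $rL$, then by \eqref{cut} and \eqref{sort} it costs at most $Cr(|B|+\log(1/r))L^{d+1}$. This is below $\eps L^{d+1}$ for small $r$. At the end, $\B_{(1-\eps)L}$ is empty.

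The ergodic components of $\omega$ are minimizers, so they all have density $\frac12$. By the ergodic theorem there are sets $\cF_L$ of configurations on $\Lambda$, converging uniformly to the profile $\frac12$, with $\omega(\cF_L)\ge\frac34$ for large $L$. We have shown that for each $\eta\in\cF_L$ there are a time $t\le(T+1)L$ and a configuration $\eta'$, empty on $\B_{(1-\eps)L}$, with
\[
D_{\Lambda,t}(\eta,\eta')\le(\cS(J)+2\eps)L^{d+1}.
\]

Take a large $N$ along the sequence defining $\omega$, so that $\cF_L$ has probability at least $\frac12$ on $\T_N$. Let $\psi$ be the square root of the density matrix of $\langle\cdot\rangle_{N,\infty}$. It has nonnegative entries and is fixed by $\exp(-t(H_{\T_N}-E(\T_N)))$. Put $H'=H_{\Lambda^c}-E(\Lambda^c)\ge0$. Since $E(\T_N)=E(\Lambda)+E(\Lambda^c)+O(L^{d-1})$, we have $\langle H'\rangle_{N,\infty}\le CL^{d-1}$.

Let $P_\eta$ project onto the configuration $\eta$ in $\Lambda$. In the Hilbert--Schmidt norm, \eqref{cut} gives
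\[
\|P_{\eta'}\psi\|_2\ge e^{-(\cS(J)+3\eps)L^{d+1}}\,\big\|P_\eta e^{-(T+1)LH'}\psi\big\|_2 .
\]
Square this and sum over $\eta\in\cF_L$. The operator $H'$ commutes with $P_\eta$, so Jensen's inequality yields
\[
2^{|\Lambda|}\langle Q_{(1-\eps)L}\rangle_{N,\infty}\ge e^{-2(\cS(J)+3\eps)L^{d+1}}\cdot\tfrac12e^{-C(T+1)L^d}.
\]
Let $N\to\infty$, then $L\to\infty$, then $\eps\to0$. We conclude that
\begin{equation}\label{LB}
\liminf_{L\to\infty}L^{-d-1}\log\omega(Q_L)\ge-c_d(\Delta).
\end{equation}

\section{The Upper Bound in Theorem \ref{main}}\label{upper}

Each compactly supported gauge function gives an upper bound. Convex duality, on the other hand, relates emptying flows to gauge functions in a finite region with no condition on its bottom and sides. We must show that these two classes give the same constant.

To allow for a possible plateau in the magnetization curve, we work at its edge,
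\[
g=\max\{s\ge0:h(s,0)=0\}.
\]
Since $\omega$ has density $\frac12$, Lemma \ref{pressure}(a) shows that it is also a minimizer for $H-g\cN$.

For a Lipschitz function $u$ on a region $R\subset\{t\le0\}$, put
\[
\cE_R(u)=\iint_Rh(g-\partial_tu,\nabla_xu),\qquad\Psi_R(u)=\int u(0,x)\,dx-2\cE_R(u).
\]
The integrand of $\cE_R$ is nonnegative and convex in $\nabla u$, and it vanishes when $\nabla u=0$. We omit $R$ when it is the whole half-space. Define
\[
c^*=\sup\big\{\Psi(u):u\text{ Lipschitz with compact support, }u(0,\cdot)=0\text{ outside }\Omega\big\}.
\]

\subsection{Reduction to a variational problem}

\begin{proposition}\label{UB}
We have $\limsup_{L\to\infty}L^{-d-1}\log\omega(Q_L)\le-c^*$.
\end{proposition}

\begin{proof}
For $u$ as in the definition of $c^*$, we have $Q_L\le e^{-2u^L_0\cdot n}$. So it is enough to prove that
\begin{equation}\label{exp}
\limsup_{L\to\infty}L^{-d-1}\log\omega\big(e^{-2u_0^L\cdot n}\big)\le-\Psi(u)
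\end{equation}
for every compactly supported Lipschitz $u$. By approximation we may take $u\in C^1$. Choose $T$ and $B$ so that $u$ is supported in $[-T,0]\times B$, away from the bottom and sides. Put $\Lambda=LB$.

A minimizer is a ground state of the infinite system \cite[Theorem 6.2.58]{BR}. So in the GNS representation of $\omega$, with cyclic vector $\psi$, the dynamics of $H-g\cN$ has a generator $H_\omega\ge0$ with $H_\omega\psi=0$ \cite[Proposition 5.3.19]{BR}. Factor the Hilbert space as $\mathcal H_\Lambda\otimes\mathcal H'$ and write
\[
H_\omega=(H_\Lambda-g\cN_\Lambda)+H_\partial+H',
\]
where $H_\partial$ contains the edges leaving $\Lambda$. The remainder $H'$ commutes with the observables in $\Lambda$, so it acts on $\mathcal H'$. From $H_\omega\ge0$ and Lemma \ref{pressure}(a),
\[
H'\ge(p(g,0)-e_0)|\Lambda|-o(L^d).
\]

The operator $H_\partial$ is a sum of $O(L^{d-1})$ terms. Each is a matrix unit at a boundary site of $\Lambda$ times a bounded operator on $\mathcal H'$. Expand
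\[
e^{-u_0^L\cdot n}\psi=e^{-u_0^L\cdot n}e^{-TLH_\omega}\psi
\]
as a Dyson series in $H_\partial$. In a term of order $m$, the factor on $\mathcal H'$ is controlled by the lower bound on $H'$.

The factor on $\mathcal H_\Lambda$ is a nonnegative matrix with $m$ insertions. Split it into time intervals of length $\tau$, insert $e^{u^L_s\cdot n}e^{-u^L_s\cdot n}$ at each division point, and bound the norm of each piece by the sum of its entries. The insertions commute with these gauge factors, because $u^L$ vanishes at boundary sites. In the graphical representation an insertion is an indicator followed by resetting one site. By (S), it multiplies the bound by at most $e^{C\tau}$.

Summing the series, we obtain
\[
\big\|e^{-u_0^L\cdot n}\psi\big\|\le\exp\big(CTe^{C\tau}L^d-TL|\Lambda|\,p(g,0)+o(L^{d+1})\big)\prod_kZ_k,
\]
where the $Z_k$ are those of Lemma \ref{slow} for $\phi=gt-u$. Let $L\to\infty$ and then $\tau\to\infty$. Since
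\[
\iint\big[p(\nabla\phi)-p(g,0)\big]=\cE(u)-\tfrac12\iint\partial_tu=-\tfrac12\Psi(u),
\]
we obtain \eqref{exp}.
\end{proof}

\subsection{Duality}

Let $R=[-T,0]\times\overline B$, with $T\ge2$ and $B\supset5\Omega$ a centered cube. Let $c_R$ be the supremum of $\Psi_R(u)$ over $u\in C^1(R)$ with $u(0,\cdot)=0$ outside $\Omega$.

Put $R_1=[-1,0]\times2\overline\Omega$. By \eqref{sort}, the profile $\frac12$ on $2\Omega$ can be taken in unit time, at bounded cost, to a profile vanishing on $\Omega$. Insert this pair of configurations in \eqref{slow2}, with $\phi=gt-u$. The result is that every such $u$ satisfies
\begin{equation}\label{apriori}
\Psi_{R_1}(u)\le C .
\end{equation}
In particular $0\le c_R\le C$.

\begin{lemma}\label{dual}
We have $c_d(\Delta)\le c_R$.
\end{lemma}

\begin{proof}
The functional $P(\bb)=\iint_Rh(\bb)$ is convex and continuous on $C(R;\R^{d+1})$. Consider the subspace of gradients of functions $\phi\in C^1(R)$ with $\phi(0,\cdot)=0$ outside $\Omega$. On it define $\nu(\nabla\phi)=-\frac12\int\phi(0,x)\,dx$. Writing $\phi=gt-u$ shows that $\nu\le P+c_R/2$ on this subspace.

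By the Hahn--Banach theorem, $\nu$ extends to a vector measure with $\nu\le P+c_R/2$ everywhere. Since $h$ is finite and convex, the conjugate of $P$ is infinite at measures that are not absolutely continuous, and equals $\iint_Rh^*(\nu)$ at the others \cite{R}. Now $h^*(\nu)=\sigma((\frac12,0)+\nu)$. So $(\frac12,0)+\nu\mathbf 1_R$ is an emptying flow with action at most $c_R/2$.
\end{proof}

\subsection{Removing the walls}

\begin{lemma}\label{far}
We have $\inf_Rc_R\le c^*$.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$. We will choose $T$ in terms of $\eps$, and $B$ in terms of $T$ and $\eps$. Take $u$ with $\Psi_R(u)\ge\max(0,c_R-\eps)$. By \eqref{apriori}, $\cE_{R\setminus R_1}(u)\le C$. We modify $u$ in four steps.

\emph{Step 1: boundedness.} Mollify $u$ in $x$ at scale $\eps$, shrinking $B$ slightly. This does not decrease $\Psi_R$, and now $u(0,\cdot)$ vanishes outside $(1+2\eps)\Omega$.

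By Lemma \ref{pressure}(b), the original gradient is bounded in $L^1$ on $([-2,0]\times4\Omega)\setminus R_1$. Integrating downward from $t=0$ therefore bounds the mollified function on $[-2,0]\times\partial(3\Omega)$. Choose $t_1\in[1,2]$ at which the original spatial gradient is bounded in $L^1(4\Omega)$. Then $|u|\le M$ on the sides and bottom of $R_2=[-t_1,0]\times3\overline\Omega$, where $M$ depends only on $\eps$.

Replace $u$ by $\min(u,M)$ outside $R_2$, and then take the positive part. Neither operation decreases $\Psi_R$, and still $\cE_{R\setminus R_2}(u)\le C$.

\emph{Step 2: the support.} Suppose that $x\notin3\Omega$ and that $u(t,x)>\eps$ for some $t\in[-s,0]$. Since $u(0,x)=0$, Jensen's inequality shows that the vertical line through $x$ carries energy at least $s\,h(g+\eps/s,0)$. This is positive by the definition of $g$.

Replace $u$ by $(u-\eps)^+$, which lowers $\Psi_R$ by at most $C\eps$. The set $X_s$ of points $x$ for which $u(\cdot,x)$ does not vanish on $[-s,0]$ now has measure at most $C(\eps,s)$, independently of $R$.

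\emph{Step 3: cutting off in space.} Outside $R_2$, replace $u$ by $\min(u,b(x))$. Here $b\ge0$ equals $M$ on $3\Omega$, vanishes near $\partial B$, and has gradient at most $CM/\operatorname{diam}B$. The added energy is at most $T|X_T|\sup_xh(g,\nabla b(x))$, which is below $\eps$ if $B$ is large.

\emph{Step 4: cutting off in time.} Suppose first that $g>0$. Take $T=2+M/g$, and for $t\le-2$ replace $u$ by $\min(u,g(t+T))$. This adds no energy, because $h(0,0)=0$, and it makes $u$ vanish at $t=-T$.

Suppose now that $g=0$. Since $h(s,0)=o(s)$, we can choose $s_1=2$ and then $s_{i+1}\ge2s_i$, depending only on $\eps$, so that
\[
C(\eps,s_i)\,s\,h(M/s,0)\le\eps\qquad\text{for all }s\ge s_{i+1}.
\]
Take $T=2s_m$ with $m\ge C\eps^{-2}$. Then one of the layers $s_i\le-t\le2s_{i+1}$ carries energy at most $\eps^2$. Choose $s\in[s_{i+1},2s_{i+1}]$ with
\[
\int h(0,\nabla_xu(-s,x))\,dx\le2\eps^2/s .
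\]

Keep $(1-\eps)u$ for $t\ge-s$. By convexity this retains at least $(1-\eps)\Psi_R(u)$. Below $t=-s$, let it decrease linearly to zero over a time $2s/\eps$. By convexity again, the energy of this ramp is at most
\[
\frac{2s}{\eps}\int h(0,\nabla_xu(-s,x))\,dx+2s\int h\Big(\frac{u(-s,x)}{2s},0\Big)dx .
\]
The first term is at most $4\eps$. The second is at most
\[
s\int h\Big(\frac{u(-s_i,x)}{s},0\Big)dx+s\int h\Big(\frac{u(-s,x)-u(-s_i,x)}{s},0\Big)dx\le\eps+\eps^2,
\]
by the choice of $s_{i+1}$ and by Jensen's inequality in the layer.

In both cases we have produced a compactly supported $v$ with $\Psi(v)\ge(1-\eps)c_R-C\eps$, such that $v(0,\cdot)=0$ outside $(1+2\eps)\Omega$. By scaling, $\Psi(v)\le(1+2\eps)^{d+1}c^*$. Let $\eps\to0$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}

Lemmas \ref{dual} and \ref{far} give $c_d(\Delta)\le c^*$. Together with \eqref{LB} and Proposition \ref{UB}, this shows that the limit in Theorem \ref{main} exists and that $c_d(\Delta)=c^*$. The constant is finite by \eqref{apriori} and Lemma \ref{dual}. It is positive by Corollary \ref{two}, which we prove next. \qed

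\section{The Bounds in Theorem \ref{general} and Corollary \ref{two}}\label{gen}

A potential of order one, acting for a time $\tau$, gives an exponent of order $\tau L^d$. Its price is a gauge transformation with gradient $\tau/L$. After taking the real part, this price is of second order in the gradient, so we can afford $\tau$ proportional to $L$.

\subsection{The upper bound}

We may assume that $\rho\ge0$, that $L$ is large and that $\beta<\infty$. Since $\rho<e'(0+)$, there are $\delta,\theta,\gamma>0$ with
\[
(1-\theta)^d\big(e(\delta)-e(0)\big)\ge\delta\rho+3\gamma .
\]
Choose $0\le\chi\le1$ that equals $1$ on $\Gamma=\B_{(1-\theta)L}$, vanishes outside $\B_L$, and varies by at most $C/L$ along each edge of the torus. Put $F=\sum_x\chi(x)n_x$ and $\tau=\min(\eps L,\beta)$. The probability in Theorem \ref{general} is at most
\begin{equation}\label{cheb}
e^{\delta\tau\rho L^d}\,\langle e^{-\delta\tau F}\rangle_{N,\beta}.
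\end{equation}

Write $\cF(X)=-\beta^{-1}\log\Tr e^{-\beta X}$ for self-adjoint $X$. This functional is increasing, and $1$-Lipschitz in the operator norm.

Put $H_t=e^{-\delta tF}He^{\delta tF}$. The operator $e^{-\delta tF}e^{-tH}$ is a time-ordered exponential with generator $-(\delta F+H_t)$. Thus $e^{-\delta\tau F}e^{-\beta H}$ is a limit of products of $m$ factors $e^{-\beta X_k/m}$, where $X_k$ is either $\delta F+H_t$ or $H$. Apply H\"older's inequality for Schatten norms, together with the bound $\|e^X\|_m\le\|e^{\operatorname{Re}X}\|_m$ \cite[Theorem IX.3.1]{Bh}. This gives
\begin{equation}\label{holder}
\log\langle e^{-\delta\tau F}\rangle_{N,\beta}\le-\int_0^\tau\big[\cF(\delta F+\operatorname{Re}H_t)-\cF(H)\big]\,dt .
\end{equation}

Each $A_x$ conserves the charge on its support. In conjugating it we may therefore replace $F$ by $\sum_y(\chi(y)-\chi(x))n_y$, summed over the support, which has norm at most $C/L$. The first order term cancels in the real part, and only $O(L^d)$ of the $A_x$ are affected. So for small $\eps$,
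\[
\|\operatorname{Re}H_t-H\|\le C(\tau/L)^2L^d\le\gamma L^d .
\]

Next, $F\ge\cN_\Gamma$. Removing the terms of $H$ that cross the boundary of $\Gamma$ changes $\cF$ by $O(L^{d-1})$. The free energy in $\Gamma$ is within $C|\Gamma|/\beta$ of the ground state energy there. Hence, for large $L$ and $\beta$,
\[
\cF(H+\delta F)-\cF(H)\ge|\Gamma|\big(e(\delta)-e(0)-C/\beta-o(1)\big)\ge(\delta\rho+2\gamma)L^d .
\]
By \eqref{holder}, the quantity \eqref{cheb} is at most $e^{-\gamma\tau L^d}$. This proves Theorem \ref{general}. \qed

For the XXZ model $\rho_-=\frac12$, by Lemma \ref{pressure}. Taking $\rho=0$ gives the upper bound in Corollary \ref{two}.

\subsection{The lower bound}

Put $\Lambda=\B_{2L}$ and $H=H_{\T_N}$, and assume $1\le\beta<\infty$. If $\beta\le L$, let $\Lambda$ idle in the empty configuration. By \eqref{cut},
\[
\Tr(Q_Le^{-\beta H})\ge e^{-C\beta L^d}\Tr e^{-\beta H_{\Lambda^c}}\ge e^{-C\beta L^d}\Tr e^{-\beta H}.
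\]

If $\beta>L$, put $t=L/2$ and $Y=e^{-tH_{\Lambda^c}}e^{-(\beta/2-t)H}$. Let $\Pi$ project onto configurations with at most $|\Lambda|/2$ particles in $\Lambda$. Each of these can be sorted in time $t$, at cost $CL^{d+1}$, to one that is empty on $\B_L$. By \eqref{cut} and spin flip symmetry,
\[
\Tr(Q_Le^{-\beta H})=\|Q_Le^{-\beta H/2}\|_2^2\ge e^{-CL^{d+1}}\|\Pi Y\|_2^2\ge\tfrac12e^{-CL^{d+1}}\|Y\|_2^2 .
\]
The Golden--Thompson inequality gives
\[
\|Y\|_2^2\ge\Tr e^{-\beta H+2t(H-H_{\Lambda^c})}\ge e^{-CL^{d+1}}\Tr e^{-\beta H}.
\]
This completes the proof of Corollary \ref{two}. \qed

\appendix
\section{Appendix}

It remains to prove that $h(s,0)=o(s)$, that is, that there is no spontaneous magnetization along the third axis. We use only part (a) of Lemma \ref{pressure}.

\subsection{The case $\Delta\le-1$}

Here we use Gaussian domination \cite{DLS,KLS}. For $\Delta<0$, even $N$ and real $b$, the ground state energy on $\T_N$ does not decrease when each term $|\Delta|S^3_xS^3_y$ is replaced by
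\[
|\Delta|\big(S^3_xS^3_y-b(S^3_x+S^3_y)+b^2/2\big).
\]
This says that $h(2d|\Delta|b,0)\le d|\Delta|b^2/2$.

\subsection{The case $|\Delta|<1$}

If the claim fails, then minimizers for $H-s\cN$ converge, along a sequence $s\downarrow0$, to a minimizer for $H$ with nonzero magnetization. The minimizers form a face of the set of invariant states. So it suffices to show that $\omega'(S^3_0)=0$ for every ergodic minimizer $\omega'$.

Use the basis in which $S^1$ is diagonal and $b_x=S^2_x+iS^3_x$ has entries $0$ and $1$. As is familiar from loop representations \cite{U}, the signs in this basis are favorable:
\[
S^2_xS^2_y+\Delta S^3_xS^3_y=\tfrac{1+\Delta}4(b_xb_y^*+b_x^*b_y)+\tfrac{1-\Delta}4(b_xb_y+b_x^*b_y^*).
\]
Thus $-H$ takes a configuration $\xi$ to the configuration $\xi^e$, with both ends of the edge $e$ flipped, with a weight $w_e(\xi)\ge(1-|\Delta|)/4$.

Write the density matrix of $\omega'$ in a large cube $\Lambda$ as $\sqrt{\pi(\xi)\pi(\xi')}\,\langle v(\xi'),v(\xi)\rangle$, where $\pi$ is a probability measure and the $v(\xi)$ are unit vectors. Then
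\[
\omega'(H_\Lambda)=\langle\sqrt\pi,H_\Lambda\sqrt\pi\rangle+\tfrac12\sum_{e,\xi}w_e(\xi)\sqrt{\pi(\xi)\pi(\xi^e)}\,\|v(\xi)-v(\xi^e)\|^2 .
\]
The left side is $E(\Lambda)+o(|\Lambda|)$. Hence the last sum is $o(|\Lambda|)$, and $\sqrt\pi$ minimizes the energy up to $o(|\Lambda|)$.

We next show that $\pi(\xi^e)/\pi(\xi)$ is rarely small. Fix a matching, and flip each of its edges independently with probability $\eps^2\le\frac14$. This changes the diagonal part of the energy by at most $C\eps^2|\Lambda|$. The quantity
\[
I_e(\pi)=\sum_\xi w_e(\xi)\sqrt{\pi(\xi)\pi(\xi^e)}
\]
is concave, increasing and homogeneous in $\pi$, and it is invariant under flips at sites outside $e$. So each $I_e$ is multiplied by at least $1-2\eps^2$.

For an edge of the matching there is a gain. Flipping it replaces $\pi(\xi)\pi(\xi^e)$ by
\[
\pi(\xi)\pi(\xi^e)+\eps^2(1-\eps^2)\big(\pi(\xi)-\pi(\xi^e)\big)^2 .
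\]
When $\pi(\xi^e)\le\eps^2\pi(\xi)/16$, this raises the square root by at least $\eps\pi(\xi)/2$. The edges are covered by $2d$ matchings, so near minimality gives
\begin{equation}\label{quasi}
\limsup_{\Lambda}\frac1{|\Lambda|}\sum_e\pi\big\{\xi:\pi(\xi^e)\le\eps^2\pi(\xi)/16\big\}\le C\eps .
\end{equation}

Now choose $\xi$ according to $\pi$ and $x\in\Lambda$ uniformly, and let $e$ be an edge at a fixed position relative to $x$. The bound \eqref{quasi} has two consequences as $\Lambda$ grows. First, $\|v(\xi)-v(\xi^e)\|\to0$ in probability. Second, an event whose probability tends to zero keeps this property when $\xi$ is replaced by $\xi^e$.

Apply these two facts along a path from $x$ to $x+y$, for fixed $y\ne0$. If $\xi'$ is $\xi$ flipped at $x$ and $x+y$, then $\|v(\xi)-v(\xi')\|\to0$ in probability. By the Cauchy--Schwarz inequality, we may replace $\langle v(\xi'),v(\xi)\rangle$ by $1$ in the average over $x$ of $\omega'(b_xb_{x+y})$, with an error tending to zero. Thus $\omega'(b_0b_y)\ge0$.

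Averaging over $y$ and using ergodicity gives $\omega'(b_0)^2\ge0$. So $\omega'(b_0)$ is real, and $\omega'(S^3_0)=0$. \qed

\end{document}
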